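\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\var}{\mathrm{var}}
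\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multi-scale SDEs with discontinuous switching]
{Exact Averaging Error and Central Limit Theorem for Multi-Scale SDEs with Discontinuous State-Dependent Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multi-scale stochastic differential equations whose drift and switching rates are only measurable in the slow variable. For non-degenerate noise and every bounded, uniformly ergodic Borel rate matrix, we determine the exact order of the strong averaging error. In the worst case over bounded drifts it is comparable to $\se+\omega(\ep)$, where $\omega$ is an explicit modulus of smoothness of the frozen invariant measure. Hence the order $1/2$ holds for all bounded drifts if and only if this measure satisfies an integrated Zygmund condition, which allows threshold switching. A correction of the averaged drift restores the order $1/2$ without any regularity. The upper bound extends to superlinear drifts and to noise that degenerates away from the irregular region, and then contains the strong convergence theorem of Sun and Xie. For coefficients of bounded variation we prove a central limit theorem whose limit has an additional, explicit local time term on the jump set.
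\end{abstract}

\subjclass[2020]{60H10, 60F17, 60J55}
\keywords{Poisson equation; State-dependent switching; Averaging principle; Strong convergence; Central limit theorem; Local time}

\maketitle
\tableofcontents

\section{Introduction}

A diffusion with state-dependent switching has a position in $\RR^n$ and a regime in a countable set $\bS$. The regime determines how the position moves, and the position determines the rates at which the regime changes. When these changes are fast, one obtains the multi-scale system
\begin{equation}\label{sys}
\begin{cases}
dX^\ep_t=b(X^\ep_t,\alpha^\ep_t)\,dt+\sigma(X^\ep_t)\,dW_t,\\
\PP(\alpha^\ep_{t+\Delta}=j\mid \alpha^\ep_t=i,\ X^\ep_s,\alpha^\ep_s,\ s\le t)=\ep^{-1}q_{ij}(X^\ep_t)\Delta+o(\Delta),\quad j\neq i,\\
(X^\ep_0,\alpha^\ep_0)=(x,\alpha)\in\RR^n\times\bS .
\end{cases}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $Q(x)=(q_{ij}(x))$ is a $Q$-matrix. The second line means that jumps from $i$ to $j$ have stochastic intensity $\ep^{-1}q_{ij}(X^\ep_t)$. Let $\mu^x$ be the invariant measure of $Q(x)$. The averaging principle compares $X^\ep$ with the solution of
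\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+\sigma(\bar X_t)\,dW_t,\qquad \bar X_0=x,\qquad \bar b(x)=\sum_{i\in\bS}b(x,i)\mu^x_i .
\end{equation}
We take $\sigma$ independent of the regime, since otherwise strong convergence can fail \cite{SX}.

Averaging for state-dependent switching was studied by Faggionato et al.\ \cite{FGR} and by Mao and Shao \cite{MS}. Pakdaman et al.\ \cite{PTW} proved a central limit theorem (CLT) for $\sigma\equiv0$. The work closest to ours is that of Sun and Xie \cite{SX}, who adapted the Poisson equation method of Pardoux and Veretennikov \cite{PV} to \eqref{sys}. They proved the strong order $1/2$ for Lipschitz $Q$ and locally Lipschitz, monotone $b$. They also proved a CLT for $C^2$ coefficients and the weak order $1$ for $C^4$ coefficients. See \cite{SWX,SYZ} for later work on this model.

Lower regularity has been considered when the fast process is a diffusion. Veretennikov \cite{V2} proved averaging, without a rate, for a measurable slow drift and Lipschitz fast coefficients. R\"ockner, Sun and Xie \cite{RSX} combined Zvonkin's transformation with a mollified Poisson equation, and obtained the strong order $\theta/2$ for $\theta$-H\"older coefficients. See also \cite{RX,Qi} for normal deviations. In all these results the fast generator is continuous in the slow variable. This excludes a basic form of state dependence, in which the rates jump when the position crosses a threshold.

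In this paper we assume no regularity of $b$ and $Q$, and ask how large the averaging error is.

\medskip\noindent
\textbf{Poisson equation}: The solution of the frozen equation $-Q(x)\Phi=F$ is in general only measurable in $x$. We keep the slow generator $\cA=\frac12\Tr(\sigma\sigma^*\nabla^2)$ in the equation and solve
\[
-(\ep\cA+Q(x))\Phi^\ep=F-c^\ep(x),
\]
where the unknown $c^\ep$ does not depend on the regime. This resembles the cell problem of homogenization \cite{BLP}, but it has a bounded solution without any periodicity.

\medskip\noindent
\textbf{Averaging principle}: For uniformly elliptic noise and irreducible, uniformly ergodic, bounded Borel rates, we prove that for $p\ge2$ and small $\ep$,
\begin{equation}\label{intro}
\sup_{\|b\|_\infty\le1}\ \sup_{x,\alpha}\Big(\EE\sup_{t\le T}|X^\ep_t-\bar X_t|^p\Big)^{1/p}\asymp \se+\big\|\mu-(1-\ep\cA)^{-1}\mu\big\|_{\cK},
\end{equation}
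where $\|\cdot\|_\cK$ is the Kato norm. So only the smoothness of the invariant measure matters, and only in an integrated sense. This gives a necessary and sufficient condition for each strong order in $(0,1/2]$. Threshold switching has order $1/2$, while continuous rates can give arbitrarily slow convergence. If $\bar b$ is replaced by the function $c^\ep$ associated with $F=b$, the order is always $1/2$. Ellipticity is needed only where the coefficients are irregular: Theorem \ref{T:local} includes \cite[Theorem 2.3]{SX} as the case of an empty irregular region.

\medskip\noindent
\textbf{Central limit theorem}: Under ellipticity, we show that the limit of $(X^\ep-\bar X)/\se$ found in \cite{SX} persists for Borel $b$ and $Q$ when $\mu\in W^{1,1}_\loc$, subject to a mild condition on the initial point. For coefficients of bounded variation the limit changes. Within distance of order $\se$ from a jump of the rates, the chain is not in its local equilibrium. This layer produces a drift carried by the local time of $\bar X$ on the jump set, which we compute. As a result, the weak order can drop from $1$ to $1/2$. Local times on an interface arise by other mechanisms in periodic homogenization \cite{HM} and for null-recurrent fast motions \cite{PS}.

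\medskip\noindent
\textbf{Structure of the paper}: Section 2 contains the assumptions, the main results and examples. Section 3 treats the Poisson equation and time integrals of centered functions. The averaging results are proved in Section 4, and the CLT in Section 5.

Unless stated otherwise, constants $C,c>0$ may depend on $T$, $p$, $\sigma$, $Q$ and a bound for $\|b\|_\infty$, but not on $\ep$, $x$ or $\alpha$.

\section{Assumptions and main results}

\subsection{Notations}
We take $\bS=\{1,\dots,m_0\}$ with $m_0\ge2$, or $\bS=\{1,2,\dots\}$. Throughout, $T>0$ is fixed and $\ep\in(0,1]$. For a process $\xi$, put
\[
\|\xi\|_p=\Big(\EE\sup_{t\le T}|\xi_t|^p\Big)^{1/p}.
\]
For a function $f$ on $\RR^n\times\bS$ we write $f_i(x)=f(x,i)$. For a signed measure $\eta$ on $\bS$, put $\eta\cdot f=\sum_i\eta_if_i$ and $\|\eta\|_\var=\sum_i|\eta_i|$. We fix a smooth even probability density $\rho$ supported in the unit ball, and put $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$ for $0<\delta\le1$.

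For $0<r\le1$, let $G(r)$ be $1$, $\log(2/r)$ or $r^{2-n}$ according as $n=1$, $n=2$ or $n\ge3$. The uniformly local $L^q$ norm and the Kato norm are
\[
|f|_q=\sup_z\|f\|_{L^q(B_1(z))},\qquad \|f\|_\cK=\sup_z\int_{B_1(z)}G(|z-y|)\,|f(y)|\,dy .
\]
The Kato norm of a measure on $\RR^n$ is defined in the same way. If $f(y)$ is a measure on $\bS$, then $|f(y)|$ means $\|f(y)\|_\var$.

Let $a=\sigma\sigma^*$ and $\cA=\frac12\Tr(a\nabla^2)$. Let $Y=Y^x$ solve $dY_t=\sigma(Y_t)dW_t$ with $Y_0=x$, and put
\[
T_tf(x)=\EE f(Y^x_t),\qquad R_\ep f=\int_0^\infty e^{-t}\,T_{\ep t}f\,dt .
\]
Finally, $\cW$ is the space of bounded functions $u\in\bigcap_{q<\infty}W^{2,q}_\loc(\RR^n)$ such that $\cA u$ is bounded. We use their $C^1$ versions.

\subsection{Assumptions}
Most of our results use the following two conditions.

\medskip\noindent
\textbf{A1.} \emph{$\sigma$ is bounded and Lipschitz, and $a(x)\ge c\,\Id$ for all $x$.}

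\medskip\noindent
\textbf{A2.} \emph{$Q$ is Borel and conservative, and $K:=\sup_{x,i}|q_{ii}(x)|<\infty$. There are $C,c>0$ such that, for every continuous path $(y_t)$ in $\RR^n$, the transition probabilities of the chain with generator $Q(y_t)$ satisfy}
\begin{equation}\label{erg}
\sup_{i,j}\|p_{i\cdot}(0,t)-p_{j\cdot}(0,t)\|_\var\le Ce^{-ct},\qquad t\ge0 .
\end{equation}

Constant paths show that each $Q(x)$ has a unique invariant probability $\mu^x$. We write $\bar f=\mu\cdot f$, and call $f$ \emph{centered} if $\bar f=0$. Define
\[
\omega(\ep)=\|\mu-R_\ep\mu\|_\cK,\qquad
\omega_2(\delta)=\sup_{|h|\le\delta}\|\Delta^2_h\mu\|_\cK,\qquad
\Delta^2_h\mu(x)=\mu^{x+h}+\mu^{x-h}-2\mu^x .
\]
In Theorem \ref{T:local}, \textbf{A1} and \textbf{A2} are replaced by the next condition.

\medskip\noindent
\textbf{A3.} \emph{$\bS$ is finite and $\sigma$ is Lipschitz. There is a compact, possibly empty, set $D$ on which $a$ is invertible and the Borel coefficients $b,Q$ are bounded. Outside $D$ they agree with globally defined coefficients $b^0,Q^0$, where $Q^0$ is Lipschitz and, for some $k\geq 1$,}
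\begin{align*}
\langle b^0(x,i)-b^0(y,j),x-y\rangle&\le C|x-y|^2+C|x-y|1_{i\ne j},\\
|b^0(x,i)-b^0(y,i)|&\le C(1+|x|^k+|y|^k)|x-y| .
\end{align*}
\emph{Both $Q$ and $Q^0$ are conservative and satisfy \eqref{erg} for all constant paths.}

\begin{remark}\label{R:ass}
(i) For finite $\bS$ and bounded rates, it is enough to check \eqref{erg} on constant paths (Lemma \ref{L:finite}). This is the uniform ergodicity assumed in \cite{SX}. For infinite $\bS$ and bounded rates, \eqref{erg} holds for instance if $\inf_{x,\,i\ne1}q_{i1}(x)>0$.

(ii) The hypotheses of \cite[Theorem 2.3]{SX} imply \textbf{A3} with $D=\emptyset$. Indeed, they include $\sum_i|q_{ii}(x)|<\infty$. If $\bS$ were infinite, this would give $p_{ii}(0,t)\ge e^{-|q_{ii}(x)|t}\to1$ as $i\to\infty$, which contradicts uniform ergodicity. So they force $\bS$ to be finite.

(iii) Under \textbf{A1} and \textbf{A2}, for bounded Borel $b$, we construct \eqref{sys} from a Poisson clock of rate $K/\ep$ with independent uniform marks, all independent of $W$. At each ring the regime moves from $i$ to $j\ne i$ with probability $q_{ij}(X^\ep_t)/K$. Between rings, $X^\ep$ solves an SDE with bounded drift. This SDE and \eqref{avg} are strongly well posed by \cite{V1}.
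\end{remark}

\subsection{Main results}

\subsubsection{Poisson equation}

\begin{theorem}\label{T:Poisson}
Suppose that \textbf{A1} and \textbf{A2} hold and that $F$ is bounded and Borel on $\RR^n\times\bS$. There are a unique bounded $\Phi^\ep$, with $\Phi^\ep_i\in\cW$ and $\Phi^\ep_1=0$, and an a.e.\ unique function $c^\ep$ on $\RR^n$ such that
\begin{equation}\label{PE}
-(\ep\cA+Q)\Phi^\ep=F-c^\ep\quad\text{a.e.}
\end{equation}
Moreover, $c^\ep=\bar F+\ep\,\mu\cdot\cA\Phi^\ep$ and
\begin{equation}\label{PEbound}
\|\Phi^\ep\|_\infty+\se\,\|\nabla\Phi^\ep\|_\infty+\ep\|\cA\Phi^\ep\|_\infty+\|c^\ep\|_\infty\le C\|F\|_\infty .
\end{equation}
\end{theorem}

\subsubsection{Averaging principle}
Put $\cE_p(b,\ep)=\sup_{x,\alpha}\|X^\ep-\bar X\|_p$. Our main result is the following.

\begin{theorem}[\textbf{Exact order of strong convergence}]\label{T:main}
Suppose that \textbf{A1} and \textbf{A2} hold, and let $p\ge2$.

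{\rm(i)} For every bounded Borel $b$ and every $(x,\alpha)$, we have $\|X^\ep-\bar X\|_p\to0$ as $\ep\to0$. Moreover,
\[
\cE_p(b,\ep)\le C\big(\se+\omega(\ep)\big),\qquad \ep\in(0,1].
\]

{\rm(ii)} Suppose also that every $Q(x)$ is irreducible. Then for all small $\ep$,
\[
\sup_{\|b\|_\infty\le1}\cE_p(b,\ep)\ge c\big(\se+\omega(\ep)\big).
\]
For any positive function $r$, the bound $\cE_p(b,\ep)=O(r(\ep))$ as $\ep\to0$ holds for each bounded Borel $b$ if and only if $\se+\omega(\ep)=O(r(\ep))$.
\end{theorem}

For power rates the criterion does not involve $\sigma$.

\begin{corollary}\label{C:iff}
Under \textbf{A1} and \textbf{A2}, $\omega(\ep)\le C\omega_2(\se)$. If every $Q(x)$ is irreducible, $p\geq 2$ and $0<\gamma\le1/2$, then
\[
\cE_p(b,\ep)=O(\ep^\gamma)\ \text{ for each bounded Borel } b
\quad\Longleftrightarrow\quad \omega_2(\delta)=O(\delta^{2\gamma}).
\]
\end{corollary}

If $\mu\in BV_\loc$, translation invariance of the Kato norm gives $\omega_2(\delta)\le2\delta\|D\mu\|_\cK$. The last norm is finite when $|D\mu|(B_r(z))\le Cr^{n-1}$ for all $z$ and $r\le1$. So the order is $1/2$ for piecewise Lipschitz rates that jump across finitely many hyperplanes or compact Lipschitz hypersurfaces. The necessity statements concern the class of all bounded drifts, and a particular drift may do better. By the next theorem, the error for a particular drift equals the distance between two ordinary SDEs, up to $O(\se)$.

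\begin{theorem}[\textbf{Corrected averaged equation}]\label{T:corr}
Suppose that \textbf{A1} and \textbf{A2} hold and that $b$ is bounded and Borel. Let $b^\ep$ be the function $c^\ep$ of Theorem \ref{T:Poisson} for $F=b$, and let
\[
d\bar X^\ep_t=b^\ep(\bar X^\ep_t)\,dt+\sigma(\bar X^\ep_t)\,dW_t,\qquad \bar X^\ep_0=x .
\]
Then $\|X^\ep-\bar X^\ep\|_p\le C\se$ for every $p\ge2$.
\end{theorem}

\begin{theorem}[\textbf{Degenerate noise and unbounded coefficients}]\label{T:local}
Suppose that \textbf{A3} holds. For $p\ge2$ there are $C,k_p>0$, depending on $p$, $T$ and the coefficients, such that
\[
\|X^\ep-\bar X\|_p\le C(1+|x|^{k_p})\big(\se+\omega_2(\se)\big),\qquad \ep\in(0,1].
\]
\end{theorem}

When $D=\emptyset$, $\mu$ is Lipschitz, so $\omega_2(\se)\le C\se$ and we recover \cite[Theorem 2.3]{SX}.

\subsubsection{Central limit theorem}
Here $\bS$ is finite. We regard $Q(x)$ as an operator on functions on $\bS$ modulo constants. By \eqref{erg}, the spectrum of $-Q(x)$ on this space lies in the open right half-plane. Put
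\[
\Phi=(-Q)^{-1}b,\qquad
\Theta(x)=\Big[\sum_{i,j}\mu^x_iq_{ij}(x)\big(\Phi_j(x)-\Phi_i(x)\big)^{\otimes2}\Big]^{1/2}.
\]
This is the matrix $\Theta$ of \cite[Theorem 2.6]{SX}.

If $b,Q\in BV_\loc$, let $\cJ$ be the approximate jump set of $(b,Q)$, with unit normal $\nu$. Let $Q^\pm,\mu^\pm,\Phi^\pm$ be the one-sided limits in the directions $\pm\nu$, and let $S_\pm$ be the principal square root of $-Q^\pm$. On $\cJ$ define
\begin{equation}\label{kappa}
w=(S_+^{-1}+S_-^{-1})^{-1}(\Phi^+-\Phi^-),\qquad
\kappa=-\frac{|\sigma^*\nu|}{\sqrt2}\,(\mu^+-\mu^-)\cdot w\in\RR^n .
\end{equation}
The inverse exists by Lemma \ref{L:layer}. For a measure $m$ on $\RR^n$, the local time of a process $X$ on $m$ is
\begin{equation}\label{LT}
L^m_t(X)=\lim_{\delta\to0}\int_0^t(\rho_\delta*m)(X_s)\,ds .
\end{equation}
The limit is in probability, uniformly on $[0,T]$. In our case it exists by Lemma \ref{L:LT}.

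\begin{theorem}[\textbf{Weak convergence of $(X^\ep-\bar X)/\se$}]\label{T:CLT}
Suppose that \textbf{A1} and \textbf{A2} hold, $\bS$ is finite, and $b$ is bounded and Borel. Assume one of the following:
\begin{itemize}
\item[(a)] $\mu\in W^{1,1}_\loc$, in which case we put $m=0$;
\item[(b)] $b,Q\in BV_\loc$, in which case $\mu\in BV_\loc$ and we put $m=\kappa\,\cH^{n-1}|_{\cJ}$.
\end{itemize}
Let the initial point satisfy
\begin{equation}\label{start}
\int_{B_1(x)}G(|x-y|)\,|D\mu|(dy)<\infty .
\end{equation}
Then $Z^\ep=(X^\ep-\bar X)/\se$ converges weakly in $C([0,T],\RR^n)$ to the solution of
\begin{equation}\label{limit}
dZ_t=\nabla\bar b(\bar X_t)Z_t\,dt+[\nabla\sigma(\bar X_t)\cdot Z_t]\,dW_t+\Theta(\bar X_t)\,d\tilde W_t+dL^m_t(\bar X),\qquad Z_0=0,
\end{equation}
where $\tilde W$ is an $n$-dimensional Brownian motion independent of $W$.
\end{theorem}

Condition \eqref{start} holds for almost every $x$. It holds for every $x$ if $n=1$ or $\|D\mu\|_\cK<\infty$.

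Since $\nabla\bar b$ is only a distribution, we interpret \eqref{limit} through Zvonkin's transformation; compare \cite{DGL} for the Euler scheme. Let $u\in\cW$ solve $\lambda u-\cA u-\nabla u\,\bar b=\bar b$, with $\lambda$ so large that $\|\nabla u\|_\infty\le1/2$ (see Subsection \ref{S:exact}). Put $\Lambda(x)=x+u(x)$ and $\Sigma=\nabla\Lambda\,\sigma$. Then \eqref{limit} means that $V=\nabla\Lambda(\bar X)Z$ solves the linear equation
\begin{equation}\label{limitV}
dV_t=\lambda\nabla u(\bar X_t)Z_t\,dt+[\nabla\Sigma(\bar X_t)\cdot Z_t]\,dW_t+\nabla\Lambda(\bar X_t)\big[\Theta(\bar X_t)\,d\tilde W_t+dL^m_t(\bar X)\big].
\end{equation}
For smooth $\bar b$ and $\sigma$, It\^o's formula shows that the two equations are equivalent.

\subsection{Examples}
In all the examples, $n=d=1$ and $\bS=\{1,2\}$.

\begin{example}[A threshold]\label{E:thr}
Let $\sigma=1$, $b(x,1)=1$, $b(x,2)=-1$ and $q_{12}=1$. Let $q_{21}(x)=1$ for $x<0$ and $q_{21}(x)=7$ for $x\ge0$. Then $\bar b=\frac34 1_{[0,\infty)}$, and the strong order is $1/2$ by Corollary \ref{C:iff}. Modulo constants, $-Q^+$ and $-Q^-$ are multiplication by $8$ and $2$. Hence $w=-b/\sqrt8$ and $\kappa=3/16$. So $L^m=\frac3{16}\ell$, where $\ell$ is the local time of $\bar X$ at $0$. Solving \eqref{limitV} gives
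\[
V_t=E_t\int_0^tE_s^{-1}\Lambda'(\bar X_s)\big[\Theta(\bar X_s)\,d\tilde W_s+\tfrac3{16}\,d\ell_s\big],
\]
with a positive stochastic exponential $E$ adapted to $W$. Since $Z^\ep_t$ is bounded in $L^2$, conditioning on $W$ yields
\[
\lim_{\ep\to0}\frac{\EE X^\ep_t-\EE\bar X_t}{\se}=\EE Z_t>0,\qquad t>0 .
\]
Thus the weak order is exactly $1/2$.
\end{example}

\begin{example}[Arbitrarily slow convergence]
Let $\sigma=1$ and $q_{21}=1-q_{12}=\frac12+\sum_{k\geq 1}a_k\cos(2^kx)$, where $a_k\ge0$ and $\sum_ka_k\le1/4$. Then $\mu_1=q_{21}$. For $\ep=4^{-k}$, the coefficient of $\cos(2^kx)$ in $\mu_1-R_\ep\mu_1$ is $a_k/3$, so $\omega(4^{-k})\ge ca_k$. Given a positive $r(\ep)\to0$, choose $(a_k)$ with $\limsup_ka_k/r(4^{-k})=\infty$. By Theorem \ref{T:main}(ii), some fixed bounded drift satisfies $\limsup_{\ep\to0}\cE_2(b,\ep)/r(\ep)=\infty$, although $Q$ is continuous and periodic.
\end{example}

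\begin{example}[Noise is needed at a threshold]
Take the coefficients of Example \ref{E:thr}, but with $\sigma=0$ and $x=-\ep$. Then $\bar X\equiv-\ep$. In law, $X^\ep_t=\ep X^1_{t/\ep}$ with $X^1_0=-1$. With positive probability, $X^1$ eventually stays positive and $X^1_t/t\to3/4$. Hence $\liminf_{\ep\to0}\EE|X^\ep_T-\bar X_T|>0$. So the invertibility of $a$ on $D$ cannot be dropped from Theorem \ref{T:local}.
\end{example}

\section{Poisson equation associated to a switching diffusion}

\subsection{Preliminary estimates}
We first justify Remark \ref{R:ass}(i). The argument is of a kind familiar from consensus problems; see \cite{Mo}.

\begin{lemma}\label{L:finite}
Let $\bS$ be finite and let $Q$ be bounded, Borel and conservative. If \eqref{erg} holds for all constant paths, then \textbf{A2} holds.
\end{lemma}

\begin{proof}
Choose $t_0$ with $Ce^{-ct_0}\le1/(2m_0)$. For each $x$ there is then a state $r$ such that the frozen chain has $p_{ir}(0,t_0)\ge1/(2m_0)$ for all $i$. Put $\theta=1/(4m_0^2t_0)$. The probability of making a jump of rate less than $\theta$ before time $t_0$ is at most $m_0\theta t_0<1/(2m_0)$. So $r$ can be reached from every state in the directed graph $\{(i,j):q_{ij}(x)\ge\theta\}$.

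Along any path, one such graph occurs on a subset of $[0,1]$ of measure at least $\eta=2^{-m_0^2}$. Let $r$ be a state reachable from all states in this graph, and choose a route of length $k<m_0$ from $i$ to $r$. The chain makes exactly these jumps during $[0,1]$, at times in that subset, with probability at least $e^{-K}(\theta\eta)^k/k!$. This is a uniform Doeblin condition on each unit time interval, and \eqref{erg} follows.
\end{proof}

For finite $\bS$ we also use the bounded matrix $\mathsf Z(x)=\int_0^\infty(e^{tQ(x)}-\mathbf 1\mu^x)\,dt$. It satisfies
\begin{equation}\label{muLip}
\mu^y-\mu^x=\mu^y\big(Q(y)-Q(x)\big)\mathsf Z(x),\qquad \mathsf Z=(\mathbf 1\mu-Q)^{-1}-\mathbf 1\mu .
\end{equation}
Hence $\mu$ and $\mathsf Z$ are Lipschitz functions of $Q$ on the set of matrices satisfying \eqref{erg} with given constants. In particular, $Q\in BV_\loc$ implies $\mu\in BV_\loc$.

From now on \textbf{A1} and \textbf{A2} are in force, except in Subsection \ref{S:local}. We recall some classical facts. On bounded time intervals, the transition density of $Y$ satisfies
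\begin{equation}\label{gauss}
p_t(x,y)\ge ct^{-n/2}e^{-C|x-y|^2/t},\qquad |\nabla_x^kp_t(x,y)|\le Ct^{-(n+k)/2}e^{-c|x-y|^2/t},\quad k=0,1,2;
\end{equation}
see \cite[Theorem 1.2]{MPZ}. Integration in time and the semigroup property give
\begin{equation}\label{kato}
\sup_x\EE\int_0^T|f(Y^x_s)|\,ds\asymp\big\|R_1|f|\big\|_\infty\asymp\|f\|_\cK .
\end{equation}
For bounded Borel $f$, the function $R_\ep f$ is the unique $v\in\cW$ with $v-\ep\cA v=f$. For $1<q<\infty$,
\begin{equation}\label{interior}
\|v\|_{W^{2,q}(B_1(z))}\le C_q\big(\|v\|_{L^q(B_2(z))}+\|\cA v\|_{L^q(B_2(z))}\big).
\end{equation}
If also $\cA v\in W^{1,q}_\loc$, then $v\in W^{3,q}_\loc$. For these facts see \cite[Theorems 9.11, 9.15 and 9.19]{GT}, together with It\^o's formula for Sobolev functions \cite[Section 2.10]{Kr}. Estimate \eqref{interior} is uniform for the rescaled coefficients $a(z+\se\,\cdot)$. Sobolev embedding therefore gives
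\begin{equation}\label{grad}
\|R_\ep f\|_\infty+\se\,\|\nabla R_\ep f\|_\infty+\ep\|\cA R_\ep f\|_\infty\le C\|f\|_\infty .
\end{equation}

We call $(X,\alpha)$ \emph{admissible} if it solves \eqref{sys} for some $\ep\in(0,1]$ and some drift bounded by a given constant. The processes $X^\ep$, $\bar X$, $\bar X^\ep$ and $Y$ are all first components of admissible processes. Along such a process we write
\[
I_t(f)=\int_0^tf(X_s,\alpha_s)\,ds .
\]
Let $(X,\alpha)$ and $(X',\alpha')$ be admissible, with the same $\ep$ and initial state and with drifts $b,b'$. The Girsanov transformation with the bounded integrand $\sigma^*a^{-1}(b-b')$ does not change the compensator of the marked Poisson clock. Hence, by the Cauchy--Schwarz inequality, every nonnegative functional $\Xi$ of the path on $[0,T]$ satisfies
\begin{equation}\label{gir}
\EE\,\Xi(X,\alpha)\le C\big(\EE\,\Xi(X',\alpha')^2\big)^{1/2}.
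\end{equation}

\begin{lemma}\label{L:add}
Let $f$ be a function on $\RR^n$, and let $H$ be a bounded vector field in $\bigcap_{q<\infty} W^{1,q}_\loc$. The following hold for every $p\geq1$, uniformly over admissible processes.
\begin{itemize}
\item[(i)] $\|I(f)\|_p\le C\|f\|_\cK\le C|f|_n$, and $\EE\exp I_T(|f|)$ is bounded in terms of $|f|_n$.
\item[(ii)] $\|I(\dv H)\|_p\le C|H|_{2n}$.
\item[(iii)] Fix the initial point. If $f_k\to0$ and $H_k\to0$ boundedly a.e., with each $H_k$ as above, then $\|I(f_k)\|_p+\|I(\dv H_k)\|_p\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{gir} we may take $X=Y$.

(i) The Markov property gives Khasminskii's inequality
\begin{equation}\label{khas}
\EE I_t(|f|)^k\le k!\,\Big(\sup_x\EE I_t(|f|)\Big)^k .
\end{equation}
With \eqref{kato} and H\"older's inequality, this proves the moment bounds. By \eqref{gauss}, $\sup_x\EE I_t(|f|)\le C\sqrt t\,|f|_n$. So \eqref{khas} gives the exponential moment on a short interval, and the Markov property extends it to $[0,T]$.

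(ii) Put $g=R_1H$ and $v=\dv g$. By \eqref{kato}, \eqref{interior} and Sobolev embedding,
\[
\|v\|_\infty+|\nabla^2g|_{2n}\le C|H|_{2n}.
\]
Also $g\in W^{3,q}_\loc$ for all $q<\infty$. Differentiating $g-\cA g=H$ gives
\[
\dv H=-\cA v+v-\frac12\sum_{l=1}^n\Tr(\partial_la\,\nabla^2g_l).
\]
Part (i) bounds the integrals of the last two terms. For the first term,
\[
-I_t(\cA v)=v(x)-v(Y_t)+\int_0^t\nabla v\,\sigma(Y_s)\,dW_s .
\]
We conclude by the Burkholder--Davis--Gundy (BDG) inequality and part (i) applied to $|\nabla v|^2$.

(iii) For $f_k$, use dominated convergence. For $\zeta\in C_c^\infty$, part (ii) gives $\|I(\dv(\zeta H_k))\|_p\to0$. Taking $\zeta=1$ on a large ball shows that $I(\dv H_k)\to0$ uniformly in probability. All its moments are bounded by (ii), so the claim follows.
\end{proof}

Let $\Psi$ satisfy $\Psi_i\in\cW$, with $\Psi$, $\nabla\Psi$ and $\cA\Psi$ bounded on $\RR^n\times\bS$. It\^o's formula reads
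\begin{equation}\label{ito}
\begin{split}
-I_t\big((\ep\cA+Q)\Psi\big)={}&\ep\Psi(x,\alpha)-\ep\Psi(X_t,\alpha_t)+\ep M^\Psi_t\\
&+\ep\int_0^t\nabla\Psi(X_s,\alpha_s)\big[b(X_s,\alpha_s)\,ds+\sigma(X_s)\,dW_s\big].
\end{split}
\end{equation}
Here $M^\Psi$ is the compensated sum of the jumps of $\Psi(X,\alpha)$. Its predictable bracket is $\ep^{-1}I(\Gamma[\Psi])$, where
\[
\Gamma[\Psi]_i=\sum_jq_{ij}(\Psi_j-\Psi_i)^{\otimes2}.
\]

\subsection{Solution of the Poisson equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Poisson}}]
\textbf{Step 1:} \emph{Existence.} For a function $f$ on $\bS$, put $\Pi f=f-f_1$. Let $P_{s,t}$ be the transition matrices of the chain with generator $Q(Y^x_{\ep t})$, given the path of $Y^x$. By \eqref{erg}, $\|\Pi P_{s,t}f\|_\infty\le Ce^{-c(t-s)}\|f\|_\infty$. Hence
\[
\Phi^\ep(x,\cdot):=\EE\int_0^\infty\Pi P_{0,t}F(Y^x_{\ep t},\cdot)\,dt
\]
is bounded by $C\|F\|_\infty$, and $\Phi^\ep_1=0$. The backward equation and the identity $Q\Pi=Q$ give
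\[
\Pi P_{0,t}=e^{-t}\Pi+\int_0^te^{-s}\big(\Id+\Pi Q(Y^x_{\ep s})\big)\Pi P_{s,t}\,ds .
\]
Insert this into the definition of $\Phi^\ep$ and use the Markov property at time $\ep s$. We obtain
\[
\Phi^\ep=R_\ep\big(\Pi F+\Phi^\ep+\Pi Q\Phi^\ep\big).
\]
Thus $\Phi^\ep_i\in\cW$ and $-\ep\cA\Phi^\ep=\Pi(F+Q\Phi^\ep)$. This is \eqref{PE} with $c^\ep=(F+Q\Phi^\ep)_1$. Estimate \eqref{PEbound} follows from \eqref{grad}. Integrating \eqref{PE} against $\mu^x$ gives the stated formula for $c^\ep$.

\textbf{Step 2:} \emph{Uniqueness.} Let $(\Psi,c^\ep)$ be a solution for $F=0$. Then $c^\ep=(Q\Psi)_1$ and $\cA\Psi$ are bounded, and so is $\nabla\Psi$ by \eqref{grad}. For the system with zero drift started at $(x,i)$, \eqref{ito} gives
\[
\Psi(x,i)=\EE_{x,i}\Psi(Y_t,\alpha_t)-\ep^{-1}\EE\int_0^tc^\ep(Y^x_s)\,ds .
\]
The last term does not depend on $i$. Subtract the identity for $i=1$ and condition on $Y$. By \eqref{erg}, $|\Psi(x,i)|\le Ce^{-ct/\ep}\|\Psi\|_\infty$ for all $t$. Hence $\Psi=0$ and $c^\ep=0$.
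\end{proof}

\subsection{Integrals of centered functions}
The second estimate below identifies the bias in terms of $\mu$.

\begin{lemma}\label{L:key}
Suppose that $\Psi_i\in\cW$ and $\|\Psi\|_\infty+\se\,\|\nabla\Psi\|_\infty+\ep\|\cA\Psi\|_\infty\le1$. Along any admissible process with parameter $\ep$,
\begin{gather}
\big\|I\big((\ep\cA+Q)\Psi\big)\big\|_p\le C\se,\label{key1}\\
\big\|I\big(\ep\,\mu\cdot\cA\Psi+(\mu-R_\ep\mu)\cdot(\Psi-\ep\cA\Psi)\big)\big\|_p\le C\se .\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
The quadratic variation of $M^\Psi$ is at most four times the number of rings of the clock. So $\|M^\Psi\|_p\le C\ep^{-1/2}$, and \eqref{key1} follows from \eqref{ito} and the BDG inequality.

Put $\hat\mu=R_\ep\mu$. This is a probability vector, and $\mu-\hat\mu=-\ep\cA\hat\mu$. The integrand in \eqref{key2} therefore equals $\ep\sum_i(\hat\mu_i\cA\Psi_i-\Psi_i\cA\hat\mu_i)$, and this series converges boundedly a.e. Since $a$ is symmetric, its partial sums are
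\[
\frac\ep2\big(\dv(aH_N)-\langle\dv a,H_N\rangle\big),\qquad H_N=\sum_{i\le N}(\hat\mu_i\nabla\Psi_i-\Psi_i\nabla\hat\mu_i).
\]
Applying \eqref{grad} to $\sum_{i\le N}\pm\mu_i$, for all choices of signs, gives $\sum_i|\nabla\hat\mu_i|\le C\ep^{-1/2}$. Thus $\|H_N\|_\infty\le C\ep^{-1/2}$ uniformly in $N$. Now use Lemma \ref{L:add}(i) and (ii), and let $N\to\infty$ if $\bS$ is infinite.
\end{proof}

Let $\mathcal B$ be the Banach space of real, bounded, centered Borel functions on $\RR^n\times\bS$, with the supremum norm. For $F\in\mathcal B$ put $N_\ep(F)=\sup_{x,\alpha}\|I(F)\|_1$, computed along \eqref{sys} with zero drift. This is a continuous seminorm on $\mathcal B$.

\begin{proposition}\label{P:centered}
{\rm(i)} For $F\in\mathcal B$, along any admissible process with parameter $\ep$,
\[
\|I(F)\|_p\le C\|F\|_\infty\big(\se+\omega(\ep)\big).
\]
For a fixed initial point, $\|I(F)\|_p\to0$ as $\ep\to0$.

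{\rm(ii)} If every $Q(x)$ is irreducible, then for all small $\ep$,
\[
\sup\{N_\ep(F):F\in\mathcal B,\ \|F\|_\infty\le1\}\ge c\big(\se+\omega(\ep)\big).
\]
\end{proposition}

\begin{proof}
Put $d_\ep(x)=\|\mu^x-R_\ep\mu(x)\|_\var$, so that $\omega(\ep)=\|d_\ep\|_\cK$.

(i) By Theorem \ref{T:Poisson}, $F=-(\ep\cA+Q)\Phi^\ep+\ep\,\mu\cdot\cA\Phi^\ep$. Lemma \ref{L:key} gives
\[
\|I(F)\|_p\le C\|F\|_\infty\big(\se+\|I(d_\ep)\|_p\big),
\]
and the bound follows from Lemma \ref{L:add}(i). By \eqref{gauss}, $R_\ep\mu_i\to\mu_i$ at Lebesgue points. By Scheff\'e's lemma, $d_\ep\to0$ boundedly a.e., so Lemma \ref{L:add}(iii) gives the convergence.

(ii) Denote the supremum by $s_\ep$. First take
\[
\Psi_i=R_\ep\sgn(\mu_i-R_\ep\mu_i),\qquad F=(\ep\cA+Q)\Psi-\ep\,\mu\cdot\cA\Psi .
\]
Then $F\in\mathcal B$, $\|F\|_\infty\le C$, and $(\mu-R_\ep\mu)\cdot(\Psi-\ep\cA\Psi)=d_\ep$. By \eqref{grad} and Lemma \ref{L:key}, $\|I(F)-I(d_\ep)\|_1\le C\se$. With \eqref{kato} this gives
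\begin{equation}\label{low1}
s_\ep\ge c\,\omega(\ep)-C\se .
\end{equation}

Next take $\Psi_i=1_{i=1}$ and $F=-Q\Psi\in\mathcal B$, and fix the initial state. By \eqref{ito}, $|I_t(F)-\ep M^\Psi_t|\le\ep$. Put $\Gamma=\Gamma[\Psi]$. Irreducibility gives $\bar\Gamma\ge\mu_1|q_{11}|>0$. By (i),
\[
\ep\,\EE|M^\Psi_T|^2=\EE I_T(\Gamma)\longrightarrow\EE\int_0^T\bar\Gamma(Y_s)\,ds>0 .
\]
So $\|I(F)\|_2\ge c\se$ for small $\ep$, while $\|I(F)\|_4\le C\se$ by \eqref{key1}. The inequality $\|\xi\|_2\le\|\xi\|_1^{1/3}\|\xi\|_4^{2/3}$ then gives $s_\ep\ge c\se$. Together with \eqref{low1}, this proves (ii).
\end{proof}

\section{Proofs of averaging principle}

\subsection{Exact order of strong convergence}\label{S:exact}
To pass from time integrals to solutions we use Zvonkin's transformation \cite{Zv,V1}, with maximal functions as in \cite{Zh}. Its use in averaging follows \cite{RSX}. We begin with a standard stochastic Gronwall lemma.

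\begin{lemma}\label{L:gron}
Let $U_t=\int_0^t\beta_s\,ds+\int_0^t\gamma_s\,dW_s$. Let $\xi$ be continuous, adapted and nondecreasing, with $\xi_0=0$. Suppose that
\[
\max\big\{\langle U_t,\beta_t\rangle,\ \|\gamma_t\|^2\big\}\le g_t\big(|U_t|^2+\xi_t^2\big),
\]
where $g\geq 0$ is progressively measurable and $\int_0^Tg_t\,dt$ has all exponential moments. Then for $p\ge1$, $\|U\|_p\le C\|\xi\|_{2p}$, where $C$ depends only on $p$ and these moments.
\end{lemma}

\begin{proof}
Put $A_t=C_p\int_0^tg_s\,ds$ with $C_p$ large. It\^o's formula and Young's inequality show that $e^{-A_t}|U_t|^{4p}\le\xi_t^{4p}+M_t$ for a continuous local martingale $M$ with $M_0=0$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} gives $\EE\sup_{t\le T}e^{-A_t/2}|U_t|^{2p}\le3\EE\xi_T^{2p}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $f$ be bounded and continuous, with $|\nabla f|_{2n}<\infty$. Then $f$ is differentiable a.e., and
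\begin{equation}\label{morrey}
\ell_f(y):=\sup_{z\ne y}\frac{|f(z)-f(y)|}{|z-y|}\quad\text{satisfies}\quad|\ell_f|_{2n}\le C\big(\|f\|_\infty+|\nabla f|_{2n}\big).
\end{equation}
Indeed, let $n<r<2n$ and $|z-y|\le1$. Morrey's inequality bounds the quotient by a constant times the $L^r$ average of $|\nabla f|$ over $B_{2|z-y|}(y)$; see \cite[Sections 4.5 and 6.2]{EG}. The maximal theorem in $L^{2n/r}$ then gives \eqref{morrey}.

Let $h$ be a bounded Borel vector field, and let $X^h$ solve \eqref{avg} with $h$ in place of $\bar b$. By \eqref{grad}, the map $u\mapsto\lambda^{-1}R_{1/\lambda}(h+\nabla u\,h)$ is a contraction of $C^1_b$ for large $\lambda$. By \eqref{grad} and \eqref{interior}, its fixed point $u\in\cW$ satisfies
\begin{equation}\label{zv}
\lambda u-\cA u-\nabla u\,h=h,\qquad \lambda\|u\|_\infty+\sqrt\lambda\,\|\nabla u\|_\infty+|\nabla^2u|_{2n}\le C .
\end{equation}
The constant depends on $h$ only through a bound for $\|h\|_\infty$. Fix $\lambda$ with $\|\nabla u\|_\infty\le1/2$, and put $\Lambda(x)=x+u(x)$ and $\Sigma=\nabla\Lambda\,\sigma$. It\^o's formula gives
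\begin{equation}\label{diff}
\begin{split}
\Lambda(X^\ep_t)-\Lambda(X^h_t)={}&I_t\big(\nabla\Lambda\,(b-h)\big)+\lambda\int_0^t\big[u(X^\ep_s)-u(X^h_s)\big]ds\\
&+\int_0^t\big[\Sigma(X^\ep_s)-\Sigma(X^h_s)\big]dW_s ,
\end{split}
\end{equation}
where $I$ is taken along $(X^\ep,\alpha^\ep)$. Let $U$ be the sum of the last two terms, and let $\xi$ be the running supremum of the modulus of the first. Then $|X^\ep-X^h|\le2(|U|+\xi)$. By \eqref{morrey} and Lemma \ref{L:add}(i), Lemma \ref{L:gron} applies with $g=C(1+\ell_\Sigma^2(X^h))$. Therefore
\begin{equation}\label{stab}
\|X^\ep-X^h\|_p\le C\big\|I\big(\nabla\Lambda\,(b-h)\big)\big\|_{2p}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
(i) Take $h=\bar b$ in \eqref{stab}. The components of $\nabla\Lambda\,(b-\bar b)$ belong to $\mathcal B$, so Proposition \ref{P:centered}(i) gives both claims.

(ii) For $F\in\mathcal B$ take $b=Fe_1$, where $e_1$ is the first coordinate vector. Then $\bar b=0$ and $\bar X=Y$. Along $(X^\ep,\alpha^\ep)$,
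\[
I_t(F)e_1=X^\ep_t-Y_t-\int_0^t\big[\sigma(X^\ep_s)-\sigma(Y_s)\big]dW_s .
\]
Hence $\|I(F)\|_2\le C\|X^\ep-\bar X\|_2$. By \eqref{gir},
\[
N_\ep(F)\le C\,\cE_p(Fe_1,\ep),
\]
where $C$ depends on $F$ only through a bound for $\|F\|_\infty$. The lower bound now follows from Proposition \ref{P:centered}(ii).

Suppose that $\cE_p(b,\ep)=O(r(\ep))$ for each $b$, and let $\ep_k\to0$. The continuous seminorms $N_{\ep_k}/r(\ep_k)$ are pointwise bounded on $\mathcal B$. By the Banach--Steinhaus theorem they are uniformly bounded on the unit ball. So $\sqrt{\ep_k}+\omega(\ep_k)=O(r(\ep_k))$ by Proposition \ref{P:centered}(ii). As the sequence was arbitrary, $\se+\omega(\ep)=O(r(\ep))$. The converse follows from (i).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:iff}}]
The operators $T_t$ and $R_\ep$ are contractions for the norm $\|R_1|f|\|_\infty$. By \eqref{kato} they are uniformly bounded for $\|\cdot\|_\cK$. Let $\delta=\se$ and $\eta=\rho_\delta*\mu$. Since $\rho$ is even,
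\[
\eta-\mu=\frac12\int\Delta^2_h\mu\;\rho_\delta(h)\,dh,\qquad \nabla^2\eta=\frac12\int\Delta^2_h\mu\;\nabla^2\rho_\delta(h)\,dh .
\]
So $\|\mu-\eta\|_\cK+\ep\|\nabla^2\eta\|_\cK\le C\omega_2(\delta)$. The identity $\mu-R_\ep\mu=(\Id-R_\ep)(\mu-\eta)-\ep R_\ep\cA\eta$ now gives $\omega(\ep)\le C\omega_2(\se)$.

By Theorem \ref{T:main}, it remains to show that $\omega(t)\le Ct^\gamma$ implies $\omega_2(\delta)\le C\delta^{2\gamma}$. We have
\[
\mu-T_t\mu=(\Id-T_t)(\mu-R_t\mu)+\frac1t\int_0^tT_s(\mu-R_t\mu)\,ds,
\]
so $\|\mu-T_t\mu\|_\cK\le Ct^\gamma$. By \eqref{gauss} and translation invariance, $\|\nabla^2T_tf\|_\cK\le Ct^{-1}\|f\|_\cK$ for $t\le1$. For $t=2^{-k}$, the decomposition
\[
T_t\mu=T_1\mu+\sum_{j=1}^kT_{2^{-j}}(\mu-T_{2^{-j}}\mu)
\]
therefore gives $\|\nabla^2T_t\mu\|_\cK\le Ct^{\gamma-1}$. Choosing such a $t\asymp|h|^2$, we obtain
\[
\|\Delta^2_h\mu\|_\cK\le4\|\mu-T_t\mu\|_\cK+|h|^2\|\nabla^2T_t\mu\|_\cK\le C|h|^{2\gamma}.\qedhere
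\]
\end{proof}

\subsection{The corrected averaged equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T:corr}}]
Let $\Phi^\ep$ solve \eqref{PE} with $F=b$. Take $h=b^\ep$ in \eqref{stab}. By \eqref{PEbound}, the constants in \eqref{zv} and \eqref{stab} do not depend on $\ep$. Put $\phi=\rho_{\se}*\nabla\Lambda$. Then
\[
|\nabla\Lambda-\phi|_{n}+\se\,|\nabla\phi|_{n}+\ep|\nabla^2\phi|_{n}\le C\se,\qquad \ep^{k/2}\|\nabla^k\phi\|_\infty\le C,\quad k=0,1,2 .
\]
By \eqref{PE} and the product rule,
\[
\nabla\Lambda\,(b-b^\ep)=-(\ep\cA+Q)(\phi\Phi^\ep)+(\nabla\Lambda-\phi)(b-b^\ep)+\ep(\cA\phi)\Phi^\ep+\ep\sum_{k,l}a_{kl}\,\partial_k\phi\,\partial_l\Phi^\ep .
\]
By \eqref{key1}, the integral of the first term has norm at most $C\se$. By \eqref{PEbound}, the other terms are bounded, uniformly in $i$, by a function $f(x)$ with $|f|_n\le C\se$. Lemma \ref{L:add}(i) and \eqref{stab} complete the proof.
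\end{proof}

\subsection{Degenerate noise and unbounded coefficients}\label{S:local}

\begin{proof}[\textbf{Proof of Theorem \ref{T:local}}]
In this proof, constants may depend on all the data in \textbf{A3}, and the exponent $k$ may increase from line to line. Let $\mu^0$, $\mathsf Z^0$ and $\bar b^0$ correspond to $(b^0,Q^0)$, and put $\Phi^0=\mathsf Z^0b^0$. By \eqref{muLip}, $\mu^0$ is Lipschitz. Also, $\bar b^0$ and $\Phi^0$ are locally Lipschitz, with constants of polynomial growth. As in \cite[Lemma 4.2]{SX}, integrating the monotonicity condition against a maximal coupling of the invariant measures at $x$ and $y$ gives
\begin{equation}\label{mono}
\langle\bar b^0(x)-\bar b^0(y),x-y\rangle\le C|x-y|^2 .
\end{equation}

\textbf{Step 1:} \emph{Localization.} Choose $\chi\in C^\infty_c$ equal to $1$ near $D$, a compact neighborhood $D'$ of its support, and a bounded open set $O\supset D'$ whose closure lies in $\{\det a>0\}$. If $D=\emptyset$, take $\chi=0$ and $D'=O=\emptyset$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $O$, and compactly supported in $\{\det a>0\}$. Let $\pi$ be the projection onto a closed ball containing $\bar O$ in its interior. Consider the auxiliary system
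\[
b^1=b1_O,\qquad \sigma^1=\big(\zeta\sigma,\ (1-\zeta)\Id\big),\qquad Q^1=Q\circ\pi,
\]
driven by $d+n$ Brownian motions. It satisfies \textbf{A1} and, by Lemma \ref{L:finite}, \textbf{A2}. It coincides with \eqref{sys} on $O$. Its invariant measure differs from $\mu$ by the Lipschitz function $\mu^0\circ\pi-\mu^0$. So, by Corollary \ref{C:iff}, its modulus $\omega(\ep)$ is at most $Cr_\ep$, where
\[
r_\ep=\se+\omega_2(\se).
\]

Equations \eqref{sys} and \eqref{avg} are locally well posed in $O$ and in $D^c$. Since $\langle b(x,i),x\rangle\le C(1+|x|^2)$, they have global solutions, and $\|X^\ep\|_p+\|\bar X\|_p\le C(1+|x|)$.

Let $X$ be $X^\ep$ or $\bar X$. Let $\tau_1\le\tau_1'\le\tau_2\le\cdots$ be its alternating entrance times into $D'$ and exit times from $O$. The coefficients are bounded on $O$, and $D'$ has positive distance from $O^c$. Hence $\EE[e^{-(\tau'_j-\tau_j)}\mid\mathcal F_{\tau_j}]\le\theta<1$ on $\{\tau_j<\infty\}$, and so $\PP(\tau_j\le T)\le e^T\theta^{j-1}$. If $f$ vanishes off $D'$, only the intervals $[\tau_j,\tau'_j]$ contribute to $I(f)$. The strong Markov property and Minkowski's inequality give
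\begin{equation}\label{transfer}
\|I(f)\|_p\le\sum_{j\ge1}\PP(\tau_j\le T)^{1/p}\sup_{x,\alpha}\|I^1(f)\|_p\le C\sup_{x,\alpha}\|I^1(f)\|_p ,
\end{equation}
where $I^1$ is taken along the corresponding auxiliary process.

\textbf{Step 2:} \emph{Stability.} Let $u$ solve \eqref{zv} for $\sigma^1$ and $h=\bar b1_O$, with $\lambda$ so large that $\|\nabla(\chi u)\|_\infty\le1/2$. In this proof put $\Lambda(x)=x+\chi(x)u(x)$. Then $\nabla\Lambda\,\sigma=\sigma+\Sigma'$ with $\Sigma'=\nabla(\chi u)\sigma$, and
\[
\cA\Lambda+\nabla\Lambda\,\bar b=(1-\chi)\bar b^0+\lambda\chi u+u\big(\cA\chi+\langle\bar b^0,\nabla\chi\rangle\big)+\nabla u\,a\nabla\chi=:\bar b^0\circ\Lambda+B .
\]
Both $B$ and $\Sigma'$ belong to $W^{1,2n}$ and vanish off the support of $\chi$. By \eqref{morrey}, $g=1+\ell_B^2+\ell_{\Sigma'}^2$ lies in $L^n(D')$, and it is bounded off $D'$. For large $N$, the function $g1_{g>N}$ therefore vanishes off $D'$ and has arbitrarily small $L^n$ norm. By \eqref{transfer}, Lemma \ref{L:add}(i) and inequality \eqref{khas} for $\bar X$, the integral $\int_0^Tg(\bar X_s)\,ds$ has all exponential moments, uniformly in $x$.

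Put $F=b-\bar b$, let $A=I(\nabla\Lambda\,F)$ along $(X^\ep,\alpha^\ep)$, and let $U=\Lambda(X^\ep)-\Lambda(\bar X)-A$. Applying \eqref{mono} to the points $\Lambda(X^\ep)-A$ and $\Lambda(\bar X)$ gives
\[
\big\langle U,\bar b^0(\Lambda(X^\ep))-\bar b^0(\Lambda(\bar X))\big\rangle\le C|U|^2+C|U|\,|A|\,(1+|X^\ep|^k+|A|^k).
\]
Thus Lemma \ref{L:gron} applies with weight $Cg(\bar X)$ and $\xi_t=\sup_{s\le t}|A_s|(1+|X^\ep_s|^k+|A_s|^k)$. Since $r_\ep$ is bounded, H\"older's inequality reduces the theorem to
\begin{equation}\label{Abound}
\|A\|_p\le C(1+|x|^{k})\,r_\ep\qquad\text{for each }p\ge2 .
\end{equation}

\textbf{Step 3:} \emph{Proof of \eqref{Abound}.} Write $\nabla\Lambda\,F=(\chi\Id+\nabla(\chi u))F+(1-\chi)F$. The first term is bounded, centered and vanishes off $D'$. By \eqref{transfer} and Proposition \ref{P:centered}(i), it contributes at most $Cr_\ep$.

The second term equals $-Q\Psi$, where $\Psi=(1-\chi)\Phi^0$. Following \cite{SX}, we mollify and put $\Psi^\ep=\rho_{\se}*\Psi$. Then
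\[
\ep^{-1/2}|\Psi-\Psi^\ep|+|\Psi^\ep|+|\nabla\Psi^\ep|+\se\,|\nabla^2\Psi^\ep|\le C(1+|x|^k).
\]
Decompose $-Q\Psi=-(\ep\cA+Q)\Psi^\ep+\ep\cA\Psi^\ep-Q(\Psi-\Psi^\ep)$. The last two terms are bounded by $C\se(1+|x|^k)$. For the first we use \eqref{ito}. The rates grow at most linearly, so Kunita's inequality and the moment bounds give
\[
\|M^{\Psi^\ep}\|_p\le C(1+|x|^k)(\ep^{-1/2}+\ep^{-1/p}).
\]
The remaining terms on the right of \eqref{ito} have norm at most $C\ep(1+|x|^k)$. This proves \eqref{Abound}.
\end{proof}

\section{Proof of central limit theorem}

In this section the hypotheses of Theorem \ref{T:CLT} hold, and all processes start at the fixed point $x$. Convergence of processes in probability is uniform on $[0,T]$.

\subsection{The boundary layer}
We call $z$ a \emph{two-sided point} of $(F,Q)$ if there are a unit vector $\nu$ and values $(F^\pm,Q^\pm)$ with the following property. As $r\to0$, the function $y\mapsto(F,Q)(z+ry)$ converges in $L^1_\loc$ to the function equal to $(F^\pm,Q^\pm)$ on $\{\pm\langle y,\nu\rangle>0\}$. This covers approximate jump points and points of approximate continuity.

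\begin{lemma}\label{L:layer}
Let $F$ be real, bounded and Borel, let $\Phi^\ep$ solve \eqref{PE}, and let $z$ be a two-sided point of $(F,Q)$. Then $S_+^{-1}+S_-^{-1}$ is invertible. Define $w$ by \eqref{kappa} with $\Phi^\pm=(-Q^\pm)^{-1}F^\pm$, using the representatives that vanish at $i=1$. Then
\[
\se\,\nabla\Phi^\ep_i(z)\longrightarrow\frac{\sqrt2}{|\sigma^*(z)\nu|}\,w_i\,\nu .
\]
If $(F^+,Q^+)=(F^-,Q^-)$, then $w=0$ and $\Phi^\ep(z)\to\Phi^+$.
\end{lemma}

\begin{proof}
The functions $\psi^\ep(y)=\Phi^\ep(z+\se\,y)$ are uniformly bounded. By \eqref{interior} they are bounded in $W^{2,q}_\loc$ for all $q<\infty$, hence precompact in $C^1_\loc$. Every limit point is a bounded solution, modulo constants, of
\begin{equation}\label{cell}
\tfrac12\Tr\big(a(z)\nabla^2\psi\big)+Q^\pm\psi=-F^\pm\quad\text{on }\{\pm\langle y,\nu\rangle>0\},
\end{equation}
and lies in $W^{2,q}_\loc(\RR^n)$. The matrices $Q^\pm$ are limits of values of $Q$, so each satisfies \eqref{erg}. By Lemma \ref{L:finite} and Theorem \ref{T:Poisson}, such a solution is unique.

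Put $s=|\sigma^*(z)\nu|$ and $t=\langle y,\nu\rangle$. If $(S_++S_-)v=0$, then the function equal to $e^{-\sqrt2|t|S_\pm/s}v$ for $\pm t\geq0$ is bounded, $C^1$ and piecewise smooth. It solves \eqref{cell} with $F^\pm=0$, so $v=0$ by uniqueness. Hence $S_+^{-1}+S_-^{-1}=S_+^{-1}(S_++S_-)S_-^{-1}$ is invertible. Now let
\[
\psi(y)=\Phi^\pm\mp e^{-\sqrt2|t|S_\pm/s}S_\pm^{-1}w\qquad\text{for }\pm t>0 .
\]
This function is bounded and solves \eqref{cell} on both half-spaces. It is continuous at $t=0$ by the definition of $w$. Both one-sided derivatives in $t$ at $0$ equal $\sqrt2\,w/s$. So it is the unique solution, and $\psi^\ep\to\psi$ in $C^1_\loc$. Evaluating at $y=0$ gives the claims.
\end{proof}

\subsection{Local times}
The definition \eqref{LT} by mollification follows Bass and Chen \cite{BC}. Our measures need not belong to a Kato class, so we give the construction.

\begin{lemma}\label{L:LT}
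Let $m=\varphi|D\mu|$ with $\varphi$ bounded and Borel. The following convergences hold in probability, uniformly over admissible processes started at $x$.
\begin{itemize}
\item[(i)] The limit \eqref{LT} exists.
\item[(ii)] If $\varphi_k\to\varphi$ boundedly $|D\mu|$-a.e., then $L^{\varphi_k|D\mu|}(X)\to L^m(X)$.
\item[(iii)] If $f$ is bounded and continuous, then $I(f\,(\rho_\delta*m))\to L^{fm}(X)=\int_0^\cdot f(X_s)\,dL^m_s(X)$.
\end{itemize}
Moreover, $L^m(X^\ep)\to L^m(\bar X)$ in probability.
\end{lemma}

\begin{proof}
By \eqref{gir}, applied to indicator functions, it is enough to prove (i)--(iii) for $Y$. Put $G_x(y)=G(|x-y|\wedge1)$. Then $\int_0^Tp_t(x,\cdot)\,dt\le CG_x$ and $\rho_\delta*G_x\le CG_x$. If $\tau_R$ is the exit time from $B_R(x)$, it follows that
\begin{equation}\label{LTbound}
\EE\int_0^{T\wedge\tau_R}(\rho_\delta*|m|)(Y_s)\,ds\le C\int_{B_{R+1}(x)}G_x|\varphi|\,d|D\mu| .
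\end{equation}
The right side is finite by \eqref{start}.

The measure $|D\mu|$ vanishes on $\cH^{n-1}$-null sets, and its upper $(n-1)$-density is finite $\cH^{n-1}$-a.e.; see \cite[Lemma 3.76 and Theorem 2.56]{AFP}. So the sets
\[
E_N=\{z\in B_N(0):\ |D\mu|(B_r(z))\le Nr^{n-1}\text{ for all }r\le1\}
\]
increase to a set of full $|D\mu|$-measure. By \eqref{LTbound} and dominated convergence, it suffices to prove (i) when $\varphi$ vanishes off some $E_N$. Then $m$ has compact support, and $|m|(B_r(z))\le Cr^{n-1}$ for all $z$ and $r$.

Write $m=\dv H$, where $H(z)=c_n\int(z-y)|z-y|^{-n}\,m(dy)$. With $q=2n$ and $\theta=1/(2q-2)$, H\"older's inequality gives
\[
|H(z)|^q\le C\int|z-y|^{\frac12-n}\,|m|(dy)\,\Big(\int|z-y|^{1-n+\theta}\,|m|(dy)\Big)^{q-1}.
\]
The first integral is locally integrable in $z$. The second is locally bounded, by the bound on $|m|(B_r(z))$. So $H\in L^q_\loc$. Outside a large ball, $H$ and $\nabla H$ are bounded. Hence $|\rho_\delta*H-H|_{2n}\to0$. By Lemma \ref{L:add}(ii), $I(\rho_\delta*m)=I(\dv(\rho_\delta*H))$ is Cauchy as $\delta\to0$. This proves (i).

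Part (ii) follows from \eqref{LTbound}, Fatou's lemma and dominated convergence. For (iii), note that on $B_R(x)$,
\[
|f\,(\rho_\delta*m)-\rho_\delta*(fm)|\le o(1)\,\rho_\delta*|m| .
\]
With \eqref{LTbound} this gives the convergence. The total variations of $I(\rho_\delta*m)$ are tight by \eqref{LTbound}, so the limit is also the stated Stieltjes integral.

Finally, $X^\ep\to\bar X$ in probability by Theorem \ref{T:main}(i), and $\rho_\delta*m$ is continuous. The last claim therefore follows from the uniformity in (i).
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[\textbf{Proof of Theorem \ref{T:CLT}}]
Let $u,\Lambda,\Sigma$ be as in \eqref{limitV}. Put $F=\nabla\Lambda\,(b-\bar b)$, let $(\Phi^\ep,c^\ep)$ solve \eqref{PE}, and put $h^\ep=\se\,\nabla\Phi^\ep$. Since $\nabla\Lambda$ is continuous and $\mu$ is a continuous function of $Q$, every two-sided point of $(b,Q)$ is a two-sided point of $(F,Q)$. By Lemma \ref{L:layer} at Lebesgue points,
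\begin{equation}\label{ae}
h^\ep\to0,\qquad \Gamma[\Phi^\ep]\to\Gamma:=\Gamma[\nabla\Lambda\,\Phi]\qquad\text{boundedly a.e.}
\end{equation}
Note that $\bar\Gamma=\nabla\Lambda\,\Theta^2(\nabla\Lambda)^*$. Below, $I$ is taken along $(X^\ep,\alpha^\ep)$, and $o_\PP(1)$ denotes a process tending to zero in probability. By \eqref{ito}, \eqref{ae} and Lemma \ref{L:add}(iii),
\begin{equation}\label{split}
\ep^{-1/2}I(F)=M^\ep+\ep^{-1/2}I(c^\ep)+o_\PP(1),\qquad M^\ep:=\se\,M^{\Phi^\ep}.
\end{equation}

\textbf{Step 1:} \emph{The local time term.} We argue with one component of $F$ at a time. Since $F$ is centered, $\ep^{-1/2}c^\ep=\se\,\mu\cdot\cA\Phi^\ep$. Put $H^{\ep,\delta}=\sum_i(\rho_\delta*\mu_i)h^\ep_i$. Then
\[
\se\,(\rho_\delta*\mu)\cdot\cA\Phi^\ep=\frac12\dv(aH^{\ep,\delta})-\frac12\langle\dv a,H^{\ep,\delta}\rangle-\frac12\sum_i\langle ah^\ep_i,\rho_\delta*D\mu_i\rangle .
\]
Fix $\ep$ and let $\delta\to0$. By Lemma \ref{L:add}(iii), the time integral of the left side tends to $\ep^{-1/2}I(c^\ep)$. By Lemma \ref{L:LT}(iii), that of the last term tends to $L^{m_\ep}(X^\ep)$, where
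\[
m_\ep=-\frac12\sum_i\langle ah^\ep_i,D\mu_i\rangle .
\]
Choose $\delta=\delta(\ep)$ so small that both errors are $o_\PP(1)$ as $\ep\to0$. Since $|H^{\ep,\delta}|\le\max_i|h^\ep_i|$, the integrals of the other two terms vanish by \eqref{ae} and Lemma \ref{L:add}(iii). Hence
\[
\ep^{-1/2}I(c^\ep)=L^{m_\ep}(X^\ep)+o_\PP(1).
\]

The densities $dm_\ep/d|D\mu|$ are uniformly bounded. In case (a), they tend to zero $|D\mu|$-a.e.\ by \eqref{ae}. In case (b) we use \cite[Theorems 3.77 and 3.78]{AFP}. They show that $\cJ$ is countably rectifiable, that $\cH^{n-1}$-a.e.\ point outside $\cJ$ is a point of approximate continuity of $(b,Q)$, and that
\[
D\mu_i|_{\cJ}=(\mu^+_i-\mu^-_i)\,\nu\,\cH^{n-1}|_{\cJ} .
\]
So Lemma \ref{L:layer} applies $|D\mu|$-a.e. The limit density vanishes off $\cJ$. On $\cJ$, with all components restored and $w$ as in \eqref{kappa}, the limit measure is
\[
-\frac12\,\frac{\sqrt2}{|\sigma^*\nu|}\,\langle a\nu,\nu\rangle\sum_i(\mu_i^+-\mu_i^-)\nabla\Lambda\,w_i\;\cH^{n-1}|_{\cJ}=\nabla\Lambda\,\kappa\,\cH^{n-1}|_{\cJ}.
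\]
In particular, $|m|\le C|D\mu|$. In both cases Lemma \ref{L:LT} gives
\begin{equation}\label{bias}
\ep^{-1/2}I(c^\ep)\longrightarrow\int_0^\cdot\nabla\Lambda(\bar X_s)\,dL^m_s(\bar X)\quad\text{in probability}.
\end{equation}

\textbf{Step 2:} \emph{The martingale term.} The predictable bracket of $M^\ep$ is $I(\Gamma[\Phi^\ep])$. By \eqref{ae}, Lemma \ref{L:add}(iii) and Proposition \ref{P:centered}(i), it equals $I(\bar\Gamma)+o_\PP(1)$. Approximate $\bar\Gamma$ boundedly a.e.\ by continuous functions and use Lemma \ref{L:add}(iii) again. This gives
\begin{equation}\label{bracket}
I(\Gamma[\Phi^\ep])\longrightarrow\int_0^\cdot\bar\Gamma(\bar X_s)\,ds\quad\text{in probability}.
\end{equation}
The brackets are uniformly Lipschitz in time, and the jumps of $M^\ep$ are $O(\se)$. So $M^\ep$ is tight, with continuous limit points \cite[Theorem VI.4.13 and Proposition VI.3.26]{JS}.

Let $\xi$ be a deterministic $\RR^n$-valued step function. Put
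\[
\Delta_j=\se\,\big\langle\xi_s,\Phi^\ep(X^\ep_s,j)-\Phi^\ep(X^\ep_s,\alpha^\ep_s)\big\rangle,\qquad
k^\ep_s=\frac1\ep\sum_jq_{\alpha^\ep_sj}(X^\ep_s)\big(e^{\mathrm i\Delta_j}-1-\mathrm i\Delta_j\big).
\]
Then $k^\ep_s=-\frac12\langle\Gamma[\Phi^\ep](X^\ep_s,\alpha^\ep_s)\xi_s,\xi_s\rangle+O(\se)$. The marked clock is independent of $W$. Therefore
\[
E^\ep_t=\exp\Big(\mathrm i\int_0^t\langle\xi_s,dM^\ep_s\rangle-\int_0^tk^\ep_s\,ds\Big)
\]
is a bounded martingale in the filtration enlarged by the whole path of $W$, and $\EE[E^\ep_T\mid W]=1$. Let $\eta$ be bounded and $\sigma(W)$-measurable, and put $v=\frac12\int_0^T\langle\bar\Gamma(\bar X_s)\xi_s,\xi_s\rangle\,ds$. Since $v$ is $\sigma(W)$-measurable, \eqref{bracket} gives
\[
\EE[\eta e^{-v}]=\EE[\eta e^{-v}E^\ep_T]=\EE\Big[\eta\exp\Big(\mathrm i\int_0^T\langle\xi_s,dM^\ep_s\rangle\Big)\Big]+o(1).
\]
Thus $M^\ep$ converges, stably with respect to $\sigma(W)$, to $\int_0^\cdot(\nabla\Lambda\,\Theta)(\bar X_s)\,d\tilde W_s$. By \eqref{split} and \eqref{bias}, in the same sense,
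\begin{equation}\label{stable}
\ep^{-1/2}I(F)\Longrightarrow A:=\int_0^\cdot\nabla\Lambda(\bar X_s)\big[\Theta(\bar X_s)\,d\tilde W_s+dL^m_s(\bar X)\big].
\end{equation}

\textbf{Step 3:} \emph{Linearization.} Take $h=\bar b$ in \eqref{diff}, divide by $\se$, and stop when $\ep^{-1/2}|I(F)|$ reaches a large level. Lemma \ref{L:gron} and \eqref{stable} then show that $\sup_{t\le T}|Z^\ep_t|$ is tight as $\ep\to0$. Put $V^\ep=(\Lambda(X^\ep)-\Lambda(\bar X))/\se$. Since $\nabla\Lambda$ is uniformly continuous,
\begin{equation}\label{ZV}
V^\ep=\nabla\Lambda(\bar X)Z^\ep+o_\PP(1).
\end{equation}

Let $f$ be $u$ or $\Sigma$. It is differentiable at $\bar X_s$ almost everywhere for $ds\otimes d\PP$. Hence
\[
\Big|\frac{f(X^\ep_s)-f(\bar X_s)}{\se}-\nabla f(\bar X_s)\cdot\nabla\Lambda(\bar X_s)^{-1}V^\ep_s\Big|\le r^\ep_s\,|Z^\ep_s| ,
\]
where $r^\ep\to0$ in $ds\otimes d\PP$-measure and $0\le r^\ep_s\le C\ell_f(\bar X_s)$. By \eqref{morrey}, Lemma \ref{L:add}(i) and dominated convergence, $\EE\int_0^T(r^\ep_s)^2ds\to0$. So both the time integral and the stochastic integral of the linearization errors are $o_\PP(1)$. Equation \eqref{diff} becomes
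\[
V^\ep_t=A^\ep_t+\int_0^t d\mathsf S_s\,V^\ep_s,\qquad A^\ep=\ep^{-1/2}I(F)+o_\PP(1).
\]
Here, with $\Sigma^l$ the $l$th column of $\Sigma$,
\[
d\mathsf S_s=\Big[\lambda\nabla u(\bar X_s)\,ds+\sum_{l=1}^d\nabla\Sigma^l(\bar X_s)\,dW^l_s\Big]\nabla\Lambda(\bar X_s)^{-1}.
\]
The continuous semimartingale $\mathsf S$ is adapted to $W$ and does not depend on $\ep$. By \eqref{stable}, $(A^\ep,\mathsf S,\bar X)\Rightarrow(A,\mathsf S,\bar X)$. The stability theorem of Kurtz and Protter \cite[Theorem 5.4]{KP} gives $(V^\ep,\bar X)\Rightarrow(V,\bar X)$, where $V$ is the unique solution of $V=A+\int_0^\cdot d\mathsf S\,V$. This equation is \eqref{limitV}. By \eqref{ZV}, $Z^\ep\Rightarrow\nabla\Lambda(\bar X)^{-1}V=Z$.
\end{proof}

\end{document}
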